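\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\bu{\mathbf{u}}
\newcommand\bw{\boldsymbol{\omega}}

\title{A short proof of the weighted swirl criterion\\
for the 3D axisymmetric Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fang and Zhang proved that an axisymmetric Navier--Stokes flow is regular
if $r^du^\theta$ satisfies a Prodi--Serrin condition for some $0\le d<1$. We
give a short proof for the full range of exponents, including the endpoint, and
assume the condition only near the axis. We keep their unknowns $\omega^r/r$
and $\omega^\theta/r$. A pointwise inequality and Hardy's inequality reduce all
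cases to the estimate used for the classical unweighted criterion. A weighted
Ladyzhenskaya inequality then puts the velocity directly in $L^8_tL^4_x$, so no
axisymmetric continuation criterion is needed.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\partial_t\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla P=\mathbf 0,
\qquad (t,x)\in(0,\infty)\times\R^3,\\
\nabla\cdot\bu=0,\\
\bu|_{t=0}=\bu_0,
\end{array}\right.
\end{equation}
with velocity $\bu$ and pressure $P$.

By the work of Leray \cite{Leray} and Hopf \cite{Hopf}, every divergence-free
$\bu_0\in L^2$ generates a global weak solution that obeys the energy
inequality. Throughout, ``weak solution'' means such a Leray--Hopf solution.
The Prodi--Serrin criterion \cite{Prodi,Serrin} says that it is smooth if it
lies in $L^p(0,T;L^q)$ with $\frac2p+\frac3q\le1$ and $q>3$.

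Put $r=(x_1^2+x_2^2)^{1/2}$ and let $\mathbf e_r,\mathbf e_\theta,\mathbf e_3$
be the cylindrical frame. The field
$\bu=u^r\mathbf e_r+u^\theta\mathbf e_\theta+u^3\mathbf e_3$ is axisymmetric if
$u^r,u^\theta,u^3$ depend only on $(t,r,x_3)$. The vorticity
$\bw=\operatorname{curl}\bu$ then has components
\[
\omega^r=-\partial_3u^\theta,\qquad
\omega^\theta=\partial_3u^r-\partial_ru^3,\qquad
\omega^3=\tfrac1r\partial_r(ru^\theta),
\]
and the first two components of the vorticity equation read
\begin{equation}\label{vort}
\left\{
\begin{array}{l}
(\partial_t+\bu\cdot\nabla-\Delta+r^{-2})\,\omega^r=\bw\cdot\nabla u^r,\\[3pt]
(\partial_t+\bu\cdot\nabla-\Delta+r^{-2})\,\omega^\theta
 =r^{-1}(u^r\omega^\theta-2u^\theta\omega^r).
\end{array}\right.
\end{equation}

Flows whose swirl $u^\theta$ vanishes are globally regular, as shown by
Ladyzhenskaya \cite{Lad68} and by Ukhovskii and Yudovich \cite{UY}. This
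suggests criteria that involve $u^\theta$ alone, and early ones appear in
\cite{NP,KPZ,ZZ}. H.~Chen, D.~Fang and T.~Zhang \cite{CFZ} obtained the
scale-invariant conditions on $r^du^\theta$ for every $0\le d<1$. Their method
was later refined to treat the pointwise bounds
$|ru^\theta|\le c|\log r|^{-\gamma}$ near the axis, with $\gamma=2$ by Lei and
Q.~S.~Zhang \cite{LZ}, $\gamma=\frac32$ by Wei \cite{Wei}, and $\gamma=\frac54$
by Palasek \cite{Pal}. Wang, Huang, Wei and Yu \cite{WHWY} adapted it to mixed
Lorentz spaces.

Our aim is a simpler proof of the main theorem of \cite{CFZ}. We state it in a
slightly stronger form.

\begin{thm}\label{main}
For each $0\le d<1$ there is $\varepsilon=\varepsilon(d)>0$ with the following
property. Let $\bu_0\in H^2(\R^3)$ be axisymmetric and divergence free, let
$\bu$ be an axisymmetric weak solution of \eqref{NS}, and let $0<T<\infty$.
Suppose that, for some $\alpha>0$, either
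\begin{enumerate}
\item[(1)] $r^du^\theta1_{r\le\alpha}\in L^{p,q}_T$, where
$\frac2p+\frac3q\le1-d$, $\frac3{1-d}<q\le\infty$ and
$\frac2{1-d}\le p\le\infty$; or
\item[(2)] $\|r^du^\theta1_{r\le\alpha}\|_{L^{\infty,q}_T}\le\varepsilon$,
where $q=\frac3{1-d}$.
\end{enumerate}
Then $\bu$ is smooth in $(0,T]\times\R^3$.
\end{thm}

In \cite[Theorem 1.1]{CFZ}, both cases also require the norm of $r^du^\theta$
to be finite on $\{r>\alpha\}$. That theorem is therefore contained in
Theorem~\ref{main}.

As in \cite{CFZ}, we estimate in $L^2$ the pair
\[
\Phi=\frac{\omega^r}{r},\qquad \Gamma=\frac{\omega^\theta}{r}.
\]
Two observations replace most of the remaining work.

The first is that, at each fixed time,
\begin{equation}\label{L4}
\|\bu\|_4^4\le C\|\bu\|_2^2\,\|\nabla\bu\|_2\,
\bigl(\|\Phi\|_2+\|\Gamma\|_2\bigr).
\end{equation}
Squaring and using the energy inequality, we see that a bound on
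$(\Phi,\Gamma)$ already gives the Prodi--Serrin condition $\bu\in L^8_tL^4_x$.
At this stage \cite{CFZ} makes a further energy estimate, for $(u^\theta)^2/r$,
and then appeals to earlier axisymmetric criteria. The papers
\cite{Wei,WHWY,Pal} quote the resulting continuation theorem. The
self-contained alternative in \cite{LZ} needs a bound on $\|u^r/r\|_\infty$ and
two more Gronwall arguments, for $u^\theta$ and for $\omega^\theta$, before it
reaches the Prodi--Serrin class. Inequality \eqref{L4}, which we have not seen
in the literature, makes all of these steps unnecessary.

The second is that the hypothesis is an unweighted Prodi--Serrin condition on
the scalar
\[
h=(r^d|u^\theta|)^{\frac1{1-d}}\,1_{r\le\alpha}.
\]
The pointwise inequality \eqref{point} leaves only one singular weight, and one
application of the ordinary Hardy inequality removes it. What remains is the
term that occurs in the classical criterion, with $h$ in place of $|\bu|$.
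Cases (1) and (2) differ only in how this last term is absorbed. We thus avoid
the general Sobolev--Hardy inequality, which is proved in \cite{CFZ} by a case
analysis and interpolation, and in \cite{WHWY} by Lorentz spaces and fractional
derivatives. We also avoid a second round of estimates for the endpoint.

\begin{rem}
The following ingredients are borrowed. The system \eqref{sys} and the
integration by parts \eqref{parts} are from \cite{CFZ}. The view of
$|u^\theta|^2$ and $|u^\theta|/r$ as potentials to be absorbed by the
dissipation is that of \cite{LZ}. The estimates of Lemma~\ref{ell} go back to
Hou, Lei and Li \cite{HLL}, and we give Wei's proof \cite[Lemma~2.1]{Wei}.
Lemma~\ref{hardy} is a Hardy--Sobolev inequality of a known type
\cite{BT,CFZ}, obtained here by the standard device of applying an inequality
to a power of the function. Lemma~\ref{lady} is Ladyzhenskaya's planar argument
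\cite{Lad59} with weights inserted. For $u^\theta$, its integration along
vertical lines is also used in \cite{Wei,Pal}, to bound radial averages of the
swirl.
\end{rem}

Section~\ref{S2} proves three elementary inequalities. Section~\ref{S3} proves
\eqref{L4} and Theorem~\ref{main}. The only results on \eqref{NS} that we quote
are the classical local theory and weak--strong uniqueness.

\medskip
\noindent\textbf{Notations.}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and set
$L^{p,q}_T=L^p(0,T;L^q(\R^3))$ and $H^\infty=\bigcap_nH^n(\R^3)$. An unmarked
integral is over $\R^3$, and $\iint$ is over the half-plane
$\{r>0,\ x_3\in\R\}$. For axisymmetric integrands, $dx=2\pi r\,dr\,dx_3$.
Finally,
\[
W=\frac{u^r}{r},\qquad
\mathcal L=\Delta+\frac2r\partial_r
=\partial_r^2+\frac3r\partial_r+\partial_3^2 ,
\]
where $\mathcal L$ acts on axisymmetric scalars.

\section{Preliminaries}\label{S2}

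We start with the consequence of Hardy's inequality that removes the weight.

\begin{lem}\label{hardy}
Let $0\le d<1$, $3\le m\le\infty$ and $\frac1m+\frac1k=\frac12$. For
$0\le h\in L^m(\R^3)$ and $f\in H^1(\R^3)$,
\[
\int\frac{h^{1-d}}{r^{1+d}}\,f^2\,dx
\le C_d\,\|\nabla f\|_2^{1+d}\bigl(\|h\|_m\|f\|_k\bigr)^{1-d}.
\]
\end{lem}

\begin{proof}
Since $2\le k\le6$, density and Fatou's lemma allow us to take
$f\in C_c^\infty$. Put $g=|f|^{2/(1+d)}\in C^1_c$ and define $s$ by
\[
\frac{1+d}{s}=1-\frac{1-d}{m}=\frac{1+d}{2}+\frac{1-d}{k}.
\]
Then $1\le s\le\frac{3(1+d)}{2+d}<2$. An integration by parts in $r$ gives
\[
(2-s)\|g/r\|_s^s=-s\int(g/r)^{s-1}\partial_rg\,dx
\le s\|g/r\|_s^{s-1}\|\nabla g\|_s ,
\]
which is Hardy's inequality. Hence, by H\"older's inequality,
\[
\|g/r\|_s\le C_d\bigl\||f|^{\frac{1-d}{1+d}}\nabla f\bigr\|_s
\le C_d\|\nabla f\|_2\|f\|_k^{\frac{1-d}{1+d}}.
\]
The integral in the statement is
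$\int h^{1-d}(g/r)^{1+d}dx\le\|h\|_m^{1-d}\|g/r\|_s^{1+d}$.
\end{proof}

The next lemma will give both \eqref{L4} and the estimate away from the axis.

\begin{lem}\label{lady}
Let $f\in H^1(\R^3)$ be an axisymmetric scalar and let $i,j\in\{0,1\}$. Then
\[
\int r^{1-i-j}f^4\,dx
\le\|f\|_2^2\,\|r^{-i}\partial_rf\|_2\,\|r^{-j}\partial_3f\|_2 ,
\]
whenever the norms on the right are finite.
\end{lem}

\begin{proof}
Integrate $\partial_r(f^2)$ and $\partial_3(f^2)$ from infinity. Since
$r^{1-i}$ is nondecreasing, for almost every $(r,x_3)$ we get
\[
r^{1-i}f^2\le2\int_0^\infty|f\partial_rf|(\rho,x_3)\,\rho^{1-i}\,d\rho,
\qquad
r^{1-j}f^2\le2\int_\R|f\partial_3f|(r,z)\,r^{1-j}\,dz .
\]
The first bound depends only on $x_3$ and the second only on $r$. Multiplying
them and integrating in $dr\,dx_3$ yields
\[
\int r^{1-i-j}f^4\,dx\le\frac2\pi
\int|f|\,|r^{-i}\partial_rf|\,dx\int|f|\,|r^{-j}\partial_3f|\,dx .
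\]
Now apply the Cauchy--Schwarz inequality to each factor.
\end{proof}

We next check that division by $r$ preserves smoothness. If
$\mathbf a\in H^\infty$ is an axisymmetric vector field, then
$\partial_r(ra^r)=r(\partial_1a^1+\partial_2a^2)$, so
\[
\frac{a^r}{r}(x)=\int_0^1(\partial_1a^1+\partial_2a^2)
(\tau x_1,\tau x_2,x_3)\,\tau\,d\tau .
\]
The same formula with $\partial_1a^2-\partial_2a^1$ gives $a^\theta/r$. The
dilation increases $H^n$ norms by at most a factor $\tau^{-1}$, and therefore
\begin{equation}\label{smooth}
\|a^r/r\|_{H^n}+\|a^\theta/r\|_{H^n}\le C\|\mathbf a\|_{H^{n+1}}
\qquad(n\ge0).
\end{equation}
In particular, $W$, $u^\theta/r$, $\Phi$ and $\Gamma$ lie in $H^\infty$ when
$\bu$ does. Also, every axisymmetric scalar $g\in H^\infty$ satisfies
\begin{equation}\label{diss}
-\int g\,\mathcal Lg\,dx
=\|\nabla g\|_2^2+2\pi\int_\R g^2|_{r=0}\,dx_3\ge\|\nabla g\|_2^2 .
\end{equation}

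\begin{lem}\label{ell}
If $\bu\in H^\infty$ is axisymmetric and divergence free, then
\[
\|\nabla W\|_2\le\|\Gamma\|_2,\qquad
\|\nabla^2W\|_2\le\|\partial_3\Gamma\|_2 .
\]
\end{lem}

\begin{proof}
Differentiate $\Gamma=\partial_3W-r^{-1}\partial_ru^3$ in $x_3$ and insert the
divergence condition $\partial_3u^3=-2W-r\partial_rW$. The result is
$\mathcal LW=\partial_3\Gamma$. By \eqref{diss},
$\|\nabla W\|_2^2\le\int\Gamma\,\partial_3W\,dx$, which gives the first bound.

Since $\partial_rW=0$ on the axis, integration by parts shows that
\[
\iint\partial_rW\,\Delta W\,dr\,dx_3
=\iint\frac{(\partial_rW)^2}{r}\,dr\,dx_3
+\frac12\int_\R(\partial_3W)^2|_{r=0}\,dx_3\ge0 .
\]
Thus $\|\Delta W\|_2^2\le\int\Delta W\,\mathcal LW\,dx
\le\|\Delta W\|_2\|\partial_3\Gamma\|_2$. The second bound follows because
$\|\nabla^2W\|_2=\|\Delta W\|_2$.
\end{proof}

\section{Proof of the regularity criteria}\label{S3}

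We use the following classical facts; see \cite{Leray,Serrin,RRS}. A
divergence-free $\bu_0\in H^2$ generates a unique maximal strong solution
$\bu\in C([0,T^*);H^2)$. It belongs to $C^1((0,T^*);H^n)$ for every $n$, it is
axisymmetric if $\bu_0$ is, and
\begin{equation}\label{energy}
\|\bu(t)\|_2^2+2\int_0^t\|\nabla\bu\|_2^2\,d\tau=\|\bu_0\|_2^2
\qquad(0\le t<T^*).
\end{equation}
Every weak solution with the same data agrees with it on $[0,T^*)$. If
$T^*<\infty$, then $\|\nabla\bu(t)\|_2$ is unbounded as $t\uparrow T^*$.

From now on $\bu$ is this strong solution, with axisymmetric data. By
\eqref{smooth}, the quantities
\[
E=\|\Phi\|_2^2+\|\Gamma\|_2^2,\qquad
D=\|\nabla\Phi\|_2^2+\|\nabla\Gamma\|_2^2
\]
are finite and continuously differentiable on $(0,T^*)$.

\begin{lem}\label{cont}
Inequality \eqref{L4} holds for $0<t<T^*$. If $T^*<\infty$, then $E$ is
unbounded on $[T^*/2,T^*)$.
\end{lem}

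\begin{proof}
We have
\[
\frac{\partial_3u^r}{r}=\partial_3W,\qquad
\frac{\partial_3u^\theta}{r}=-\Phi,\qquad
\frac{\partial_ru^3}{r}=\partial_3W-\Gamma,
\]
and $\|\partial_3W\|_2\le\|\Gamma\|_2$ by Lemma~\ref{ell}. The gradient of each
of $u^r,u^\theta,u^3$ is bounded pointwise by $|\nabla\bu|$. So \eqref{L4}
follows from Lemma~\ref{lady}, applied with $(i,j)=(0,1)$ to $u^r$ and
$u^\theta$, and with $(i,j)=(1,0)$ to $u^3$.

Suppose that $T^*<\infty$ and that $E$ is bounded on $[T^*/2,T^*)$. By
\eqref{L4} and \eqref{energy}, the function
$\|\bu\|_4^8\le C\|\bu_0\|_2^4\,E\,\|\nabla\bu\|_2^2$ is integrable there. The
usual Prodi--Serrin estimate
\begin{align*}
\frac12\frac d{dt}\|\nabla\bu\|_2^2+\|\Delta\bu\|_2^2
&\le C\|\bu\|_4\|\nabla\bu\|_2^{1/4}\|\Delta\bu\|_2^{7/4}\\
&\le\|\Delta\bu\|_2^2+C\|\bu\|_4^8\|\nabla\bu\|_2^2
\end{align*}
then keeps $\|\nabla\bu\|_2$ bounded up to $T^*$, which is impossible.
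\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{main}}]
It suffices to show that $T^*>T$. Suppose instead that $T^*\le T$.

\medskip\noindent\textbf{Step 1. The energy inequality.}
For an axisymmetric scalar $g$,
\[
(\partial_t+\bu\cdot\nabla-\Delta+r^{-2}-W)(rg)
=r(\partial_t+\bu\cdot\nabla-\mathcal L)g .
\]
Since $\bw\cdot\nabla u^r=r\,\bw\cdot\nabla W+W\omega^r$, equations
\eqref{vort} become
\begin{equation}\label{sys}
(\partial_t+\bu\cdot\nabla-\mathcal L)\Phi=\bw\cdot\nabla W,\qquad
(\partial_t+\bu\cdot\nabla-\mathcal L)\Gamma=-2\frac{u^\theta}{r}\Phi .
\end{equation}
We have $r(\omega^r,\omega^3)=(-\partial_3,\partial_r)(ru^\theta)$, and
$ru^\theta$ vanishes on the axis. Integration by parts in the half-plane
therefore gives
\begin{equation}\label{parts}
\begin{aligned}
\int\Phi\,\bw\cdot\nabla W\,dx
&=\int u^\theta(\partial_rW\,\partial_3\Phi-\partial_3W\,\partial_r\Phi)\,dx\\
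&\le\frac12\|\nabla\Phi\|_2^2+\frac12\|u^\theta\nabla W\|_2^2 .
\end{aligned}
\end{equation}
Let $f=(\Phi^2+\Gamma^2+|\nabla W|^2)^{1/2}$. This axisymmetric scalar is the
length of the $H^1$ vector $(\Phi,\Gamma,\nabla W)$. Hence $f\in H^1$, and by
Lemma~\ref{ell},
\[
\|f\|_2^2\le2E,\qquad\|\nabla f\|_2^2\le2D .
\]
Test \eqref{sys} with $2\Phi$ and $2\Gamma$. The transport terms vanish, and
\eqref{diss}, \eqref{parts} and $2|\Phi\Gamma|\le f^2$ give
\begin{equation}\label{E}
E'+\frac12\|\nabla f\|_2^2\le E'+D
\le\int\Bigl(|u^\theta|^2+\frac{2|u^\theta|}{r}\Bigr)f^2\,dx .
\end{equation}

\medskip\noindent\textbf{Step 2. The potential.}
Recall that $h=(r^d|u^\theta|)^{1/(1-d)}1_{r\le\alpha}$. Put
$m=(1-d)q\in[3,\infty]$ and $\frac1k=\frac12-\frac1m$. Then
$\|h\|_m^{1-d}=\|r^du^\theta1_{r\le\alpha}\|_q$. We claim that
\begin{equation}\label{point}
|u^\theta|^2+\frac{2|u^\theta|}{r}
\le h^2+\frac{3h^{1-d}}{r^{1+d}}+\frac{2r}{\alpha}|u^\theta|^2
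+\frac1{\alpha^2}.
\end{equation}
For $r\le\alpha$ we have $r|u^\theta|=(rh)^{1-d}$, that is,
$|u^\theta|/r=h^{1-d}r^{-1-d}$. If $rh\le1$ then
$|u^\theta|^2\le|u^\theta|/r$, and if $rh>1$ then $|u^\theta|\le h$. For
$r>\alpha$ we use $2|u^\theta|/r\le|u^\theta|^2+\alpha^{-2}$. This proves
\eqref{point}.

For the first two terms of \eqref{point}, use H\"older's inequality,
Lemma~\ref{hardy} and Young's inequality:
\[
\int\Bigl(h^2+\frac{3h^{1-d}}{r^{1+d}}\Bigr)f^2\,dx
\le\frac18\|\nabla f\|_2^2+C_d\|h\|_m^2\|f\|_k^2 .
\]
For the third term, use the Cauchy--Schwarz inequality and then
Lemma~\ref{lady} with $i=j=0$, applied to both $u^\theta$ and $f$:
\begin{align*}
\frac2\alpha\int r|u^\theta|^2f^2\,dx
&\le\frac2\alpha\|\bu\|_2\|\nabla\bu\|_2\|f\|_2\|\nabla f\|_2\\
&\le\frac18\|\nabla f\|_2^2
+\frac8{\alpha^2}\|\bu_0\|_2^2\|\nabla\bu\|_2^2\|f\|_2^2 .
\end{align*}
Insert these bounds into \eqref{E} and apply the Sobolev inequality
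$\|f\|_k\le C\|f\|_2^{1-3/m}\|\nabla f\|_2^{3/m}$. For almost every
$t\in(0,T^*)$ we obtain
\begin{equation}\label{final}
E'+\frac14\|\nabla f\|_2^2
\le C_0\|h\|_m^2\|f\|_2^{2-\frac6m}\|\nabla f\|_2^{\frac6m}+K(t)E .
\end{equation}
Here $C_0$ depends only on $d$, and
$K=2\alpha^{-2}(1+8\|\bu_0\|_2^2\|\nabla\bu\|_2^2)$ is integrable on $(0,T^*)$
by \eqref{energy}.

\medskip\noindent\textbf{Step 3. Conclusion.}
In case (1) we have $m>3$, and Young's inequality turns \eqref{final} into
\[
E'\le\bigl(C\|h\|_m^{\frac2{1-3/m}}+K\bigr)E
=\bigl(C\|r^du^\theta1_{r\le\alpha}\|_q^{\frac2{1-d-3/q}}+K\bigr)E .
\]
(For $m=\infty$ this is immediate.) The coefficient is integrable on $(0,T^*)$,
because $\frac2{1-d-3/q}\le p$ and $T^*\le T<\infty$.

In case (2) we have $m=3$. Choose $\varepsilon=(4C_0)^{-(1-d)/2}$. Then
$C_0\|h\|_3^2\le\frac14$ for almost every $t$, and \eqref{final} gives
$E'\le KE$.

In both cases Gronwall's inequality, started at $T^*/2$, bounds $E$ on
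$[T^*/2,T^*)$. This contradicts Lemma~\ref{cont}. Hence $T^*>T$, and the weak
solution is smooth in $(0,T]\times\R^3$.
\end{proof}

\end{document}
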